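\documentclass[12pt]{article}
\usepackage{times,fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{Truthful Pay-Per-Click Auctions without Rebates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study truthful auctions that learn the click rates of $k$ ads over $T$ rounds. Known auctions either have regret of order $T^{2/3}$, or occasionally pay an advertiser a rebate far larger than the value of all $T$ rounds. We show that this choice is unnecessary. We give an auction with regret $O(\sqrt{kT\log k})$ that always charges between zero and the bid for a click. It is exactly truthful for every realization of the clicks, in expectation over one random integer. We also determine the tradeoff between regret and the variance of revenue up to logarithmic factors. Finally, we prove that normalized auctions that are truthful for every random seed have regret $\Omega(k^{1/3}T^{2/3})$, with no structural assumptions. These results answer open questions of Babaioff, Sharma and Slivkins.
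\end{abstract}

\section{Introduction}

Online advertisers commonly pay for clicks rather than for impressions. To choose an ad, the platform needs the value of a click, which only the advertiser knows, and the probability of a click, which has to be learned by showing the ad. \emph{Bandit auctions} \cite{BSS,DK} are the basic model of this situation. Each of $k$ advertisers bids once, and the platform then fills one slot for $T$ rounds. Its \emph{regret} is the welfare lost relative to always showing the best ad. Without incentives, the optimal regret is of order $\sqrt{kT}$ \cite{ACFS,AB}.

Suppose that the fictitious Harbor Bikes and Summit Tents each bid one dollar per click, and that there are a million rounds. The literature offers two kinds of truthful auctions:
\begin{itemize}
\item Explore for a fixed time, then run a second-price auction on the estimates \cite{BSS,DK}. Every click costs between zero and one dollar, but the regret grows as $T^{2/3}$.
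\item Explore adaptively, and lower each bid at random with a small probability $\alpha$ \cite{BKS}. Regret near $\sqrt T$ requires $\alpha$ to be at most about $1/\sqrt T$. Harbor Bikes then usually pays its full bid, but once in a thousand auctions it \emph{receives} 999 dollars per click.
\end{itemize}
Such rebates are unavoidable for transformations that work for every monotone allocation rule \cite{WS}. Whether an auction designed for the bandit problem can have less variable payments was left open in \cite{BSS,BKS}. We show that one can have the prices of the first auction together with the regret of the second.

\subsection{Unique Challenges}

\begin{itemize}
\item {\bf Unobserved Prices.} The winner's price depends on the click rate of the runner-up. An algorithm with low regret soon stops showing the runner-up.
\item {\bf Exact Incentives.} Truthfulness determines the expected payment. It must be matched exactly for every realization of the clicks, including those on which all estimates are wrong.
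\item {\bf Little Room for Corrections.} A quantity that is rarely observed needs a large weight to be estimated without bias. Yet the price must stay below the bid, which may be close to the second price.
\item {\bf Exploration Has Value.} Rounds spent on learning a price also produce clicks. If these rounds depend on the bids, they have to be priced as well.
\end{itemize}

\subsection{Our Contributions}

\paragraph{Stable Sampling with Unobserved Critical Bids.}
We start from the \emph{stable sampling} idea that D\"utting, Mirrokni, Paes Leme, Xu and Zuo \cite{DMPXZ} developed for auctions among language models. They implement a randomized allocation so that, for a fixed seed, an agent's outcome switches at one critical bid, and they charge that bid. Such a price always lies between zero and the agent's bid.

In a bandit auction the critical bid depends on clicks that were never observed. But only its average over the seeds matters for incentives. We therefore build a stable implementation with \emph{ordered} seeds, in which a larger seed observes everything that a smaller one does. Each seed charges the part of its critical bid that it can see. It also collects, as a surcharge, a part that the smaller seeds missed. The main point is that a surcharge arises only when its payer wins by a margin large enough to cover it.

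\paragraph{Square-Root Regret without Rebates.}
The resulting auction is truthful for every click realization, charges between zero and the bid for each click, and has regret $O(\sqrt{kT\log k})$ under stochastic clicks (Theorems~\ref{thm:truthful} and~\ref{thm:regret}). To our knowledge, the best previous bound with such prices was $\widetilde O(k^{1/3}T^{2/3})$. Our bound is within a factor $O(\sqrt{\log k})$ of the optimum without incentives. If truthfulness is only required in expectation over the clicks, the auction can be made deterministic, with regret $O(\sqrt{kT\log T})$ (Theorem~\ref{thm:det}).

\paragraph{Regret versus Variance.}
With two agents and a clear winner, the transformation of \cite{BKS} loses welfare of order $\alpha T$ and has payment variance of order $T^2/\alpha$. The product is $T^3$. We show that the right product is $kT^2$, up to logarithmic factors. For $R$ between roughly $\sqrt{kT}$ and $k^{1/3}T^{2/3}$, the least worst-case variance of revenue that is compatible with regret $R$ is $\widetilde\Theta(kT^2/R)$. The same holds for an agent's utility (Theorems~\ref{thm:var} and~\ref{thm:varlb}).

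\paragraph{Necessity of Averaging over Seeds.}
Babaioff, Sharma and Slivkins \cite{BSS} proved a lower bound of $\Omega(k^{1/3}T^{2/3})$ for deterministic normalized truthful auctions. For $k>2$ they assumed independence of irrelevant alternatives, and they asked whether this assumption can be removed. We remove it, along with all other assumptions on the allocation rule (Theorem~\ref{thm:universal}). The bound also covers lotteries over such auctions, and auctions that may leave the slot empty.

\subsection{Additional Related Work}

\paragraph{Related Bandit Research.}
The closest work is by Babaioff, Kleinberg and Slivkins \cite{BKS}. From their rule NewCB we borrow nested confidence intervals, and the device of learning about an agent only in rounds assigned to it in advance. Exploring with probability inversely proportional to a gap goes back to Abe and Long \cite{AL}. Relaxing confidence levels as samples accumulate is in the spirit of \cite{AB}. Other work on bandit auctions studies several slots \cite{GLRT}, ignores small gaps in the regret \cite{PBPSN}, obtains square-root revenue regret for myopic bidders \cite{FLZ}, or considers contextual procurement \cite{CFZ}.

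\paragraph{Connections in Simulation.}
The surcharge is a randomized telescoping sum, as in the unbiased versions \cite{McL,RG} of multilevel Monte Carlo \cite{Giles}. Our setting adds two requirements. The estimate must respect a hard upper bound, and the random depth of the sum changes the allocation that is being priced.

\paragraph{Connections in Mechanism Design.}
Our lower bounds build on the observation of \cite{BSS,DK} that payments cannot depend on unobserved clicks. The conflict between welfare and learning the runner-up also drives the lower bound of Kandasamy et al.\ \cite{KGJS} for learning VCG outcomes.

\section{Preliminaries}

We describe the model of \cite{BSS,BKS}, and then the properties that we ask of an auction.

\subsection{Abstraction of Pay-Per-Click Advertising}

There are $k\ge2$ agents and $T\ge k$ rounds. We write $L=\ln(2T)$. Agent $i$ has a private value $v_i\in[0,1]$ per click. A \emph{click table} $\rho\in\{0,1\}^{k\times T}$ specifies whether agent $i$ is clicked if shown in round $t$. Under \emph{stochastic clicks} the entries $\rho_i(t)$ are independent, with unknown means $\mu_i\in[0,1]$. Let $V_i=v_i\mu_i$, and let $V_{(1)}\ge V_{(2)}$ be the two largest of these numbers.

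\subsection{Bandit Auctions}

An auction collects bids $b\in[0,1]^k$ and then draws a seed, independently of $\rho$. In round $t$ it shows an agent $i_t$ and observes only $\rho_{i_t}(t)$. The seed, the agents shown and the observed entries form the \emph{transcript}. All decisions, including payments, are measurable functions of the bids and the transcript so far. Agent $i$ receives $C_i$ clicks, pays $P_i$, and has utility $Y_i=v_iC_i-P_i$. The revenue is $\Pi=\sum_iP_i$.

The regret on an instance $(v,\mu)$ is $TV_{(1)}-\E\sum_tV_{i_t}$, under stochastic clicks and bids $b=v$. The \emph{regret of the auction} is the supremum over all instances. Variances are taken over both the seed and the clicks.

\begin{definition}[Truthfulness]
Consider the requirement that $b_i=v_i$ maximizes $Y_i$, for all $i$, $v_i$ and $b_{-i}$. An auction is
\begin{itemize}
\item \emph{universally truthful} if this holds for every seed and every $\rho$;
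\item \emph{ex-post truthful} if it holds for every $\rho$, in expectation over the seed;
\item \emph{truthful in expectation} if it holds for every $\mu$, in expectation over the seed and the clicks.
\end{itemize}
\end{definition}

Each notion implies the next.

\begin{definition}[Bounded Prices]
An auction has \emph{bounded prices} if it charges only for clicks, and every click of agent $i$ costs an amount in $[0,b_i]$. It is \emph{normalized} if an agent who bids zero always pays zero.
\end{definition}

Bounded prices imply normalization. We use Myerson's lemma \cite{Myerson,AT} in the following form. Suppose that $b=v$ maximizes $vx(b)-p(b)$ for every $v\in[0,1]$, where $x\ge0$ and $p(0)=0$. Then $x$ is nondecreasing and
\begin{equation}\label{eq:myerson}
vx(v)-p(v)=\int_0^vx(u)\,du,\qquad\text{so that}\qquad 0\le p(v)\le vx(v).
\end{equation}

\section{Incentives in Bandit Auctions}\label{sec:incentives}

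In this section we define the \emph{surcharge auction} and establish its incentive properties. It has two parameters, an integer $M\ge1$ and a real number $\beta\ge0$, which we choose in Section~\ref{sec:design}. The click table is arbitrary throughout the section.

\subsection{A Stable Allocation Rule}

\paragraph{Schedule.}
Let
\[
w_m=8^{-m}\quad(0\le m\le M),\qquad n_r=2\cdot64^{r}\,\lceil\ln(2k)+7(M-r)\rceil\quad(1\le r\le M).
\]
Time is divided into phases $0,\dots,M$. Phase $m<M$ has $kn_{m+1}$ rounds, of which each agent \emph{owns} a fixed set of $n_{m+1}$. Phase $M$ consists of all remaining rounds, and these have no owner. If round $T$ comes earlier, the auction simply stops; for the analysis we then extend the table beyond $T$.

\paragraph{Estimates.}
Let $a_j^0=0$. For $r\ge1$, let $\bar\rho_j^{\,r}$ be the average of $\rho_j(t)$ over the rounds that $j$ owns in phase $r-1$. Let $a_j^r$ be the point of
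\[
[\,a_j^{r-1},\ a_j^{r-1}+w_{r-1}-w_r\,]
\]
closest to $\bar\rho_j^{\,r}-w_r/2$. The intervals $I_j^r=[a_j^r,a_j^r+w_r]$ are then nested, starting from $I_j^0=[0,1]$. We stress that these numbers are defined from the table, \emph{whether or not the auction observes them}. They depend on neither the bids nor the seed.

The \emph{score} of agent $j$ is $s_j^m=b_ja_j^m$, and its \emph{gap} is $g_j^m=\max_\ell s_\ell^m-s_j^m$. The \emph{leader} of phase $m$ is the agent of smallest index with $g_j^m=0$. By nestedness,
\begin{equation}\label{eq:nested}
0\le s_j^m-s_j^r\le w_r\quad\text{and hence}\quad |g_j^m-g_j^r|\le w_r\qquad\text{for }r\le m.
\end{equation}

\begin{definition}[Allocation Rule]
The seed is an integer $N\ge0$ with $\Pr[N=d]=2^{-d-1}$. For a seed $d$, define the tolerance and the active set by
\[
\tau_m(d)=2^d\,(8w_m+\beta w_m^2),\qquad A_m(d)=\{j:\ g_j^m\le\tau_m(d)\}.
\]
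A round of phase $m$ goes to its owner if it has one and the owner is in $A_m(N)$. Otherwise it goes to the leader of phase $m$.
\end{definition}

Fix a round in phase $m$. When the phase is clear, we write $a,s,g,\tau$ for $a^m,s^m,g^m,\tau_m$. For a vector $y\in[0,1]^k$, define the \emph{critical score}
\[
\theta_i(d,y)=\begin{cases}
\big(\max_{\ell\ne i}y_\ell-\tau(d)\big)^+&\text{if $i$ owns the round},\\
\max\big\{\max_{\ell\ne i}y_\ell,\ y_j+\tau(d)\big\}&\text{if $j\ne i$ owns the round},\\
\max_{\ell\ne i}y_\ell&\text{if the round has no owner}.
\end{cases}
\]
This function is nonnegative, nondecreasing in $y$, $1$-Lipschitz in the maximum norm, and independent of $y_i$. Let $\chi_i(d)\in\{0,1\}$ indicate that $i$ is shown under seed $d$. Directly from the allocation rule,
\begin{equation}\label{eq:stable}
s_i>\theta_i(d,s)\ \Longrightarrow\ \chi_i(d)=1,\qquad s_i<\theta_i(d,s)\ \Longrightarrow\ \chi_i(d)=0.
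\end{equation}
Thus, when $a_i>0$, each seed has a critical bid $\theta_i(d,s)/a_i$ at which agent $i$ switches from losing the round to winning it. This is the stability property of \cite{DMPXZ}. We cannot charge this bid, because the auction does not know all of $s$.

To describe what it does know, let $h_j(d)$ be the number of phases $r<m$ with $j\in A_r(d)$. Define the \emph{observed score}
\[
\sigma_j(d)=s_j^{\,h_j(d)}.
\]
The next two lemmas are proved in Appendix~\ref{app:incentives}.

\begin{lemma}\label{lem:observe}
The allocation rule can be run with bandit feedback. Before the round, a run with seed $d$ can compute $\sigma(e)$ and $\chi_i(e)$ for all $e\le d$ and all $i$, as well as $a_i$ for the agent it shows. Moreover, $\sigma(d)$ is nondecreasing in $d$ and equals $s$ for all large $d$.
\end{lemma}

\begin{lemma}\label{lem:stale}
If $\sigma_j(d)\ne s_j$, then
\[
g_j\ge7\tau(d),\qquad s_j-\sigma_j(d)\le\frac{g_j}{7\cdot2^d},\qquad \beta\,\big(s_j-\sigma_j(d)\big)^2\le 2^{1-d}.
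\]
\end{lemma}

In words, only the scores of distant rivals are out of date, and their errors are small compared with their distance from the leader.

\subsection{A Second Price Rule via Surcharges}

\begin{definition}[Payment Rule]
The \emph{surcharge} of agent $i$ under seed $d$ is
\[
c_i(d)=\sum_{e=0}^{d-1}2^{d-e}\,\chi_i(e)\,\Big[\theta_i\big(e,\sigma(d)\big)-\theta_i\big(e,\sigma(d-1)\big)\Big],
\]
with $c_i(0)=0$. Let $\pi_i(d)=\theta_i(d,\sigma(d))+c_i(d)$. If agent $i$ is shown and clicked, it pays $\pi_i(N)/a_i$ when $a_i>0$, and zero when $a_i=0$.
\end{definition}

The bracket is the part of seed $e$'s critical score that seed $d$ is the first to see. The weight $2^{d-e}$ is the ratio of the probabilities of the two seeds. By Lemma~\ref{lem:observe}, the price is known before the ad is shown.

\begin{theorem}\label{thm:truthful}
For all $M$ and $\beta$, the surcharge auction is ex-post truthful and has bounded prices.
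\end{theorem}

The proof rests on the following lemma and proposition. The lemma says that a surcharge can always be collected. Note that $c_i(d)$ is defined even if $i$ is not shown under seed $d$.

\begin{lemma}\label{lem:room}
We have $c_i(d)\ge0$. If $c_i(d)>0$, then $\chi_i(d)=1$ and $\theta_i(d,s)+c_i(d)\le s_i$.
\end{lemma}

\begin{proof}
Every bracket is nonnegative because $\sigma(d)\ge\sigma(d-1)$. Suppose that $c_i(d)>0$, so $d\ge1$, and write $y=\sigma(d-1)$. Let $\ell^*$ have the highest score among the agents other than $i$, and let $\Delta=g_{\ell^*}$.

For each $e<d$ there is an agent $\ell(e)$ with
\begin{equation}\label{eq:witness}
g_{\ell(e)}\le\Delta+\tau(d-1)\qquad\text{and}\qquad\theta_i(e,s)-\theta_i(e,y)\le s_{\ell(e)}-y_{\ell(e)}.
\end{equation}
Indeed, if the round has an owner $j\ne i$ with $s_j+\tau(e)>s_{\ell^*}$, take $\ell(e)=j$. In all other cases take $\ell(e)=\ell^*$. Since $\sigma(d)\le s$, the $e$-th bracket is also at most $s_{\ell(e)}-y_{\ell(e)}$.

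Some bracket is positive. For that $e$, Lemma~\ref{lem:stale} gives $g_{\ell(e)}\ge7\tau(d-1)$. By \eqref{eq:witness},
\[
\Delta\ge6\tau(d-1)=3\tau(d)>0.
\]
So $i$ is the only agent with gap zero, and $s_i=s_{\ell^*}+\Delta$. It follows that
\[
\theta_i(d,s)\le s_{\ell^*}+\tau(d)\le s_i-\tfrac23\Delta,
\]
and $\chi_i(d)=1$ by \eqref{eq:stable}.

Finally, \eqref{eq:witness} now gives $g_{\ell(e)}\le\frac76\Delta$ for every $e<d$. By Lemma~\ref{lem:stale} with seed $d-1$, every bracket is at most $\Delta/(3\cdot2^d)$. The weights sum to less than $2^{d+1}$, so $c_i(d)\le\frac23\Delta$.
\end{proof}

\begin{proposition}\label{prop:unbiased}
For all bids and click tables, in every round and for every agent $i$,
\[
\E_N\big[\chi_i(N)\,\pi_i(N)\big]=\E_N\big[\chi_i(N)\,\theta_i(N,s)\big].
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:room} gives $\chi_i(d)c_i(d)=c_i(d)$. All terms are nonnegative, so we may exchange the order of summation. The left side becomes
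\[
\sum_{e\ge0}2^{-e-1}\chi_i(e)\Big(\theta_i(e,\sigma(e))+\sum_{d>e}\big[\theta_i(e,\sigma(d))-\theta_i(e,\sigma(d-1))\big]\Big).
\]
Since $\sigma(d)=s$ for large $d$, the expression in parentheses telescopes to $\theta_i(e,s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:truthful}]
Suppose that $i$ is shown under seed $d$. Then
\[
0\le\pi_i(d)\le\theta_i(d,s)+c_i(d)\le s_i=b_ia_i.
\]
The last inequality follows from \eqref{eq:stable} if $c_i(d)=0$, and from Lemma~\ref{lem:room} otherwise. Hence prices are bounded.

Now fix $\rho$, $b_{-i}$ and a round $t$. If $a_i=0$, the allocation of this round does not depend on $b_i$, and agent $i$ pays nothing. If $a_i>0$, let $\kappa(d)=\theta_i(d,s)/a_i$, which does not depend on $b_i$. By Proposition~\ref{prop:unbiased}, agent $i$'s expected utility from the round is
\[
\rho_i(t)\,\E_N\big[\chi_i(N)\,(v_i-\kappa(N))\big]\le\rho_i(t)\,\E_N\big[(v_i-\kappa(N))^+\big].
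\]
By \eqref{eq:stable}, the bid $b_i=v_i$ attains equality. Summing over the rounds completes the proof.
\end{proof}

\section{Design of Exploration Schedules}\label{sec:design}

We now choose the parameters. Proofs for this section are in Appendix~\ref{app:design}.

\subsection{Minimizing Regret}

The seed satisfies $\Pr[2^N\ge x]\le1/x$ for all $x>0$. So an owner with gap $g>0$ is shown with probability at most $\tau_m(0)/g$, and the expected loss in score is at most $\tau_m(0)$ whatever the gap. This is why the large seeds are affordable.

\begin{proposition}\label{prop:regret}
The surcharge auction has regret
\[
O\big(k\,8^M\log k+\beta kM(M+\log k)+T8^{-M}\big).
\]
\end{proposition}

For a target regret $R$, let $M(R)$ be the least positive integer with $8^{-M(R)}\le R/T$.

\begin{theorem}[Square-Root Regret]\label{thm:regret}
With $\beta=0$ and $M=M(\sqrt{kT\ln k})$, the surcharge auction is ex-post truthful, has bounded prices, and has regret $O(\sqrt{kT\log k})$.
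\end{theorem}

The auction needs only $3M$ random bits. Under stochastic clicks, either these can be extracted from the clicks, or all click rates are close to $0$ or $1$ and are easy to learn.

\begin{theorem}\label{thm:det}
There is a deterministic auction that is truthful in expectation, has bounded prices, and has regret $O(\sqrt{kT\log T})$.
\end{theorem}

\subsection{Minimizing Variance}

Increasing $\beta$ makes prices more accurate. We measure the effect on the revenue and on each agent's utility. In a near tie, an individual payment also fluctuates because the number of clicks does. Both of our measures discount this effect.

\begin{theorem}\label{thm:var}
Let $\sqrt{kT\ln k}\le R\le k^{1/3}T^{2/3}$. With $M=M(R)$ and $\beta=R/(kL^2)$, the surcharge auction has regret $O(R)$. On every instance and for every agent $i$, both
\[
\E\Big[\big(\Pi-TV_{(2)}\big)^2\Big]\qquad\text{and}\qquad\E\Big[\big(Y_i-T(V_i-\max_{j\ne i}V_j)^+\big)^2\Big]
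\]
are $O(kT^2L^3/R)$. In particular, so are the variances of $\Pi$ and $Y_i$.
\end{theorem}

The two benchmarks are the revenue and the utility in a second-price auction with known click rates.

\section{Limits of Bandit Auctions}\label{sec:limits}

The results of this section allow the auction to leave the slot empty, which yields zero welfare. Proofs are in Appendix~\ref{app:limits}. The first result shows that Theorem~\ref{thm:regret} cannot hold seed by seed.

\begin{theorem}[Universal Truthfulness]\label{thm:universal}
For all $T\ge k\ge2$, every normalized, universally truthful auction has regret at least $k^{1/3}T^{2/3}/30$.
\end{theorem}

Exploring for a fixed time matches this bound up to logarithmic factors \cite{BSS}. The proof shows that a run in which one agent bids high must reveal that agent's critical bid for every round. These critical bids would estimate the runner-up more accurately than the run's few observations permit.

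The second result matches Theorem~\ref{thm:var} up to logarithmic factors.

\begin{theorem}\label{thm:varlb}
Let $k\le R\le T$ and $12800\,R^3\ln^2(eT/R)\le kT^2$. Consider a normalized auction that is truthful in expectation and has regret at most $R$. Then on some instance the variance of $\Pi$ is at least $kT^2/(1024R)$. The same holds for $Y_1$.
\end{theorem}

Finally, our auction can have regret of order $\sqrt T$ even when there is a clear winner, whereas ordinary bandit algorithms have logarithmic regret there. With three or more agents, bounded prices force this, up to a logarithm.

\begin{proposition}\label{prop:easy}
Let $k\ge3$, $0<R\le T$ and $32R\ln(eT/R)\le T$. Consider an auction that is truthful in expectation, has bounded prices, and has regret at most $R$. On the instance $v=(1,\dots,1)$, $\mu=(1,\frac12,\dots,\frac12)$, its regret is at least $T/(256R\ln(eT/R))$.
\end{proposition}

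\section{Demonstration}

We illustrate the payment rule with an exact calculation. Take $k=2$, $M=4$, $\beta=0$ and $b=(1,1)$, with $T$ large enough to reach the last phase. Agent~1 is always clicked. Agent~2 would be clicked in exactly half of its own rounds in each phase. Then $a_1^m=1-w_m$ and $a_2^m=(1-w_m)/2$. In the last phase agent~1 wins, and its critical bid is $1/2$.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c|c|c}
\hline\hline
Seed $d$&Probability&$h_2(d)$&$\sigma_2(d)$&$c_1(d)$&Price per click\\
\hline
$0,1$&$3/4$&2&4032&0&0.492\\
$2$&$1/8$&3&4088&336&0.540\\
$3,4$&$3/32$&3&4088&0&0.499\\
$5$&$1/64$&4&4095&434&0.553\\
$\ge6$&$1/64$&4&4095&0&0.500\\
\hline\hline
\end{tabular}
\caption{Rounded prices in the last phase. Scores and surcharges are in units of $1/8192$.}
\label{tab:demo}
\end{table}

Table~\ref{tab:demo} lists the prices. The auction learns the critical bid with probability only $1/32$. Seeds $2$ and $5$ see something new, and collect it on behalf of the smaller seeds. The expected price is exactly $1/2$.

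\section{Conclusion}

Truthful bandit auctions do not need rebates to learn at a square-root rate. Stable sampling supplies a critical bid for each seed, and ordering the seeds by what they observe lets the auction collect these bids exactly on average. The same design gives the optimal tradeoff between regret and variance up to logarithmic factors, and some averaging is necessary to beat $T^{2/3}$. We have not closed the $\sqrt{\log k}$ gap in regret or the logarithmic gap in variance. Our incentive guarantee holds for arbitrary clicks, but our regret bounds assume stochastic ones.

\appendix

\section{Omitted Proofs from Section~\ref{sec:incentives}}\label{app:incentives}

The definition of the tolerances gives
\begin{equation}\label{eq:tau}
\tau_{r+1}(d)\le\tau_r(d)/8\qquad\text{and}\qquad 2^dw_r\le\tau_r(d)/8.
\end{equation}

\subsection*{Proof of Lemma~\ref{lem:observe}}
\begin{proof}
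If $j\in A_{r+1}(d)$, then $g_j^r\le\tau_{r+1}(d)+w_r\le\tau_r(d)$ by \eqref{eq:nested} and \eqref{eq:tau}. So $A_{r+1}(d)\subseteq A_r(d)$. Also $A_r(e)\subseteq A_r(d)$ for $e\le d$.

We show by induction that, at the start of phase $r$, the run with seed $d$ knows the leader and the sets $A_r(e)$ for all $e\le d$. In phase $0$ all scores are zero, so this is clear. During phase $r<M$, each $j\in A_r(d)$ is shown in all its own rounds, as it was in all earlier phases. So the run learns $a_j^{r+1}$. Every agent with $g_j^{r+1}=0$ lies in $A_{r+1}(d)\subseteq A_r(d)$. The run therefore knows the new maximum score, the new leader, and the new gaps of all members of $A_r(d)$. These determine $A_{r+1}(e)$ for $e\le d$.

In phase $m$ the run thus knows $\chi_i(e)$ and $h_j(e)$ for $e\le d$. It also knows $a_j^r$ for all $r\le h_j(d)$. Since $h_j(e)\le h_j(d)$, it knows $\sigma(e)$. The agent shown lies in $A_m(d)$, so its current estimate is known.

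By \eqref{eq:nested}, $\sigma(d)$ is nondecreasing in $d$. For large $d$ all tolerances exceed $1$, so $h_j(d)=m$ for all $j$ and $\sigma(d)=s$.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:stale}}
\begin{proof}
Let $h=h_j(d)$. By assumption $h<m$. The active sets are nested, so $j\notin A_h(d)$. By \eqref{eq:nested} and \eqref{eq:tau},
\[
1\ge g_j^m\ge g_j^h-w_h>\tfrac78\,\tau_h(d).
\]
The right side is at least each of $7\tau_m(d)$, $7\cdot2^dw_h$ and $\frac12\,2^d\beta w_h^2$. Since $0\le s_j-\sigma_j(d)\le w_h$, all three claims follow.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:design}}\label{app:design}

Clicks are now stochastic and $b=v$. Let $\varepsilon_m=\max_j|a_j^m-\mu_j|$, so that $|s_j^m-V_j|\le\varepsilon_m$ for all $j$. We write $\|X\|=(\E X^2)^{1/2}$.

\begin{lemma}\label{lem:error}
For $0\le m\le M$ we have $\|\varepsilon_m\|\le9w_m$.
\end{lemma}
\begin{proof}
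Say that level $r$ \emph{fails} if $|\bar\rho_j^{\,r}-\mu_j|>w_r/2$ for some $j$. By Hoeffding's inequality, this has probability at most
\[
2k\,e^{-n_rw_r^2/2}\le e^{-7(M-r)}\le512^{-(M-r)}.
\]
Suppose that $\mu_j\in I_j^{r-1}$ and that level $r$ does not fail. The interval $[\mu_j-w_r,\mu_j]$ contains $\bar\rho_j^{\,r}-w_r/2$, and it meets the interval onto which this point is projected. So it contains the projection $a_j^r$, which means that $\mu_j\in I_j^r$.

Hence $\varepsilon_m\le w_m$ if no level up to $m$ fails. If the first failure is at level $r\le m$, then $\mu_j$ and $a_j^m$ both lie in $I_j^{r-1}$, so $\varepsilon_m\le w_{r-1}$. Therefore
\[
\E\varepsilon_m^2\le w_m^2+\sum_{r=1}^Mw_{r-1}^2\,512^{-(M-r)}=w_m^2+64w_M^2\sum_{r=1}^M8^{-(M-r)}\le75w_m^2.\qedhere
\]
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:regret} and Theorem~\ref{thm:regret}}
\begin{proof}
Showing $i$ in phase $m$ loses $V_{(1)}-V_i\le g_i^m+2\varepsilon_m$. The leader has gap zero. Given $\rho$, an owner $j$ contributes an expected gap of
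\[
g_j^m\,\Pr\big[2^N\tau_m(0)\ge g_j^m\big]\le\tau_m(0).
\]
By Lemma~\ref{lem:error} and $w_m\le\tau_m(0)$, the regret is $O(Q)$, where
\[
Q=\sum_{m<M}kn_{m+1}\tau_m(0)+Tw_M.
\]
The definition of $n_r$ gives
\begin{gather*}
\sum_{m<M}n_{m+1}w_m=O(8^M\log k),\qquad\sum_{m<M}n_{m+1}w_m^2=O\big(M(M+\log k)\big),
\end{gather*}
which proves the proposition.

For the theorem, let $R=\sqrt{kT\ln k}$. If $R>T$, the regret bound is trivial. Otherwise $T/R\le8^{M}\le8T/R$, and the regret is $O(kT\log k/R+R)=O(R)$. The other claims are Theorem~\ref{thm:truthful}.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:det}}
\begin{proof}
Take $M$ and $\beta$ as in Theorem~\ref{thm:regret}. Then $3M\le3+\log_2T\le5L$. For $d\ge3M-1$, all tolerances in phases $m<M$ exceed $1$, and $\sigma(d)=s$. So for $d\ge3M$ there is no surcharge, owned rounds go to their owners for free, and the price in phase $M$ does not depend on $d$. The auction therefore depends only on $\min\{N,3M\}$, which can be generated from $3M$ fair bits.

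Let $n=\lceil\sqrt{TL/k}\rceil$. First show every agent $2n$ times for free, in a fixed order, stopping if the rounds run out. Split each agent's observations into $n$ pairs. Following von Neumann \cite{vN}, each pair with two different outcomes yields a bit, namely its first outcome. There are two cases.
\begin{itemize}
\item If there are at least $3M$ bits, use the first $3M$ as the seed, and run the surcharge auction on the remaining rounds.
\item Otherwise, let $\bar\rho_j$ be the observed click frequencies. Give all remaining rounds to the first agent $i$ that maximizes $b_i\bar\rho_i$. Charge $\max_{j\ne i}b_j\bar\rho_j/\bar\rho_i$ per click, or zero if $\bar\rho_i=0$.
\end{itemize}
Condition on the number of clicks in every pair. This fixes the case and the frequencies, regardless of the bids. The bits remain fair, and independent of each other and of later clicks. The first case is thus truthful by Theorem~\ref{thm:truthful}, and the second is a weighted second-price auction. Both have bounded prices.

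The initial rounds and the first case contribute $O(\sqrt{kTL})$ to the regret. For the second case, let $q=\max_j\min\{\mu_j,1-\mu_j\}$.

If $qn\ge10L$, the number of bits from some agent is binomial with mean at least $10L$. By a Chernoff bound, the second case then has probability at most $e^{-10L/8}\le1/T$.

If $qn<10L$, the rarer outcome of each agent occurs fewer than $20L$ times in expectation. By a Chernoff bound, it occurs more than $120L$ times with probability at most $2^{-120L}$. So with probability at least $1-1/T$, we have $|\bar\rho_j-\mu_j|\le60L/n$ for all $j$. On this event the second case loses at most $120TL/n=O(\sqrt{kTL})$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:var}}
\begin{proof}
We have $R\le T$, $8^M\le8T/R$ and $M+\log k=O(L)$. The proof of Proposition~\ref{prop:regret} gives $Q=O(R)$, and hence the regret bound.

\emph{One round.} Consider a round $t$ of phase $m$ that shows agent $i$ at a price $p\in[0,1]$ per click. Then $a_ip=\pi_i(N)$. This also holds when $a_i=0$, because $0\le\pi_i(N)\le s_i$. Hence $|\mu_ip-\pi_i(N)|\le\varepsilon_m$.

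By Lemma~\ref{lem:stale}, every coordinate of $s-\sigma(d)$ is at most $\sqrt{2^{1-d}/\beta}$. Thus both $\theta_i(d,s)-\theta_i(d,\sigma(d))$ and $c_i(d)$ lie in $[0,4\sqrt{2^d/\beta}\,]$. Since $\pi_i(N)$ and $\theta_i(N,s)$ lie in $[0,1]$,
\[
|\pi_i(N)-\theta_i(N,s)|\le\zeta:=\min\big\{1,\,4\sqrt{2^N/\beta}\big\}.
\]
Let $\gamma_m=\min\{1,\tau_m(N)\}$ for $m<M$, and $\gamma_M=0$. Let $s_{(1)}\ge s_{(2)}$ be the two highest scores. We claim that $g_i\le\gamma_m$ and $|\theta_i(N,s)-s_{(2)}|\le\gamma_m$. If $i$ is the leader, this follows from the definition of $\theta_i$. Otherwise $i$ is an active owner, and it follows from
\[
s_{(1)}-\tau(N)\le\theta_i(N,s)\le s_i\le s_{(2)}\le s_{(1)}.
\]
Since $|s_{(2)}-V_{(2)}|\le\varepsilon_m$, we obtain
\[
X_t:=|\mu_ip-V_{(2)}|+(V_{(1)}-V_i)\le4\varepsilon_m+2\gamma_m+\zeta.
\]

Condition on the seed and all earlier columns of $\rho$. The expected revenue of the round is within $X_t$ of $V_{(2)}$. Each agent's expected utility is also within $X_t$ of its per-round benchmark. To see this, fix a best agent $i^*$. Its benchmark is $V_{(1)}-V_{(2)}$, and all other benchmarks are zero. If $i=i^*$, the claim is immediate. If $i\ne i^*$, then $V_i\le V_{(2)}$, so both $V_{(1)}-V_{(2)}$ and $|V_i-\mu_ip|$ are at most $X_t$.

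\emph{All rounds.} The realized revenue, or utility, differs from the sum of these conditional expectations by a martingale with increments bounded by $1$. Each root mean square in the theorem is therefore at most $\sqrt T+\sum_t\|X_t\|$. We bound the three parts of $X_t$ in turn.

By Lemma~\ref{lem:error}, the terms $\varepsilon_m$ contribute $O(Q)=O(R)$. Both $R$ and $\sqrt T$ are at most $T\sqrt{k/R}$.

Next, $\E\gamma_m^2\le\int_0^12x\cdot\frac{\tau_m(0)}{x}\,dx=2\tau_m(0)$. Also $\sum_{m<M}kn_{m+1}=O(k\,64^M\log k)=O(kT^2L/R^2)$. By Cauchy--Schwarz,
\[
\sum_{m<M}kn_{m+1}\|\gamma_m\|\le\Big(2Q\sum_{m<M}kn_{m+1}\Big)^{1/2}=O\big(T\sqrt{kL/R}\big).
\]

Finally, $\E\zeta^2\le\sum_{d\ge0}\min\{2^{-d-1},8/\beta\}=O(L/\beta)$, by splitting the sum at $d=\log_2T$ and using $\beta\le T$. So $T\|\zeta\|=O(T\sqrt{kL^3/R})$, which completes the proof.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:limits}}\label{app:limits}

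Throughout, $\mu_1=1$, and every agent $j\ge2$ has value and bid $1$. Under $\Pr_0$, all agents $j\ge2$ have click rate $1/2$. Under $\Pr_{j,z}$, the rate of agent $j$ is changed to $1/2+z$. The \emph{top run} is the run in which agent~1 also has value and bid $1$. Let $D_j$ be the number of rounds in which the top run shows $j$.

\begin{lemma}\label{lem:tv}
If an auction has regret at most $R$, then there is $j\ge2$ with the following property. For all $0<z\le1/4$, the laws of the top run's transcript under $\Pr_0$ and $\Pr_{j,z}$ have total variation distance at most $z\sqrt{8R/k}$.
\end{lemma}
\begin{proof}
Under $\Pr_0$, each round that does not show agent~1 loses at least $1/2$. So $\E_0D_j\le2R/(k-1)\le4R/k$ for some $j\ge2$. By the divergence decomposition \cite[Lemma 15.1]{LS}, the KL divergence between the two laws is $\E_0D_j$ times the divergence between the two Bernoulli distributions. The latter is $-\frac12\ln(1-4z^2)\le4z^2$. Pinsker's inequality, $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$, gives the claim.
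\end{proof}

\subsection*{Proof of Theorem~\ref{thm:universal}}
\begin{proof}
\emph{The top run reveals every critical bid.} Fix the seed, a table $\rho$ and a round $t$. Let $B_t\subseteq[0,1]$ be the set of bids with which agent~1 is shown in round $t$. It depends only on the columns of $\rho$ before $t$.

Let $\rho^-$ agree with $\rho$ before round $t$ and be zero from round $t$ on. Let $\rho^+$ be the same table, except that $\rho_1^+(t)=1$. Agent~1 receives one more click under $\rho^+$ than under $\rho^-$ if its bid is in $B_t$, and equally many otherwise. Write $Y_1(u;\cdot)$ for its utility when its value and bid are $u$, and $|\cdot|$ for Lebesgue measure. Applying \eqref{eq:myerson} to both tables gives
\begin{equation}\label{eq:reveal}
Y_1(u;\rho^+)-Y_1(u;\rho^-)=|B_t\cap[0,u]|.
\end{equation}

Define $\kappa_t=1-|B_t|$. The transcripts of the top runs on $\rho^+$ and $\rho^-$ are determined by the seed and the first $t-1$ rounds of the top run on $\rho$. By \eqref{eq:reveal} with $u=1$, the number $\kappa_t$ is a function of the top run's transcript.

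If $u\notin B_t$, the runs with bid $u$ on $\rho^+$ and $\rho^-$ have the same transcript. Then \eqref{eq:reveal} gives $|B_t\cap[0,u]|=0$, so $u\le\kappa_t$. Hence $(\kappa_t,1]\subseteq B_t$. As $|B_t|=1-\kappa_t$, the set $B_t\cap[0,\kappa_t]$ has measure zero.

\emph{Critical bids distinguish the instances.} Let $R$ be the regret, let $z=\frac14(k/T)^{1/3}$, and take $j$ from Lemma~\ref{lem:tv}. Draw $t$ uniformly from the $T$ rounds, independently of everything else. Let $F$ be the event that $\kappa_t\ge\frac12+\frac z2$.

Under $\Pr_0$ with $v_1=u\in[\frac12+\frac z4,\frac12+\frac z2]$, each round without agent~1 loses at least $z/4$. So $\Pr_0[u\notin B_t]\le4R/(zT)$. On $F$, almost every such $u$ lies outside $B_t$. Averaging over $u$ gives $\Pr_0[F]\le4R/(zT)$.

Under $\Pr_{j,z}$ with $v_1=\frac12+\frac z2$, each round that shows agent~1 loses $z/2$. Outside $F$ we have $v_1\in B_t$. So $1-\Pr_{j,z}[F]\le2R/(zT)$.

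The event $F$ is determined by $t$ and the top run's transcript. Lemma~\ref{lem:tv} therefore yields
\[
1\le\frac{6R}{zT}+z\sqrt{8R/k}.
\]
With $R=c\,k^{1/3}T^{2/3}$, this reads $1\le24c+\sqrt{c/2}$, which fails for $c\le1/30$.
\end{proof}

The remaining two proofs use the following estimate. Let $\eta=(R/T)\ln(eT/R)$ and $q=\max_{j\ge2}\mu_j$.

\begin{lemma}\label{lem:mean}
Consider a normalized auction that is truthful in expectation and has regret at most $R\le T$. If $q\le3/4$, then the top run satisfies
\[
|\E Y_1-T(1-q)|\le\eta T\qquad\text{and}\qquad|\E\Pi-Tq|\le5\eta T.
\]
\end{lemma}
\begin{proof}
Let $x(u)$ be the expected number of clicks of agent~1 with bid $u$. Since $\mu_1=1$, it is also the expected number of rounds that show agent~1. The regret bound gives $(q-u)x(u)\le R$ for $u<q$, and $(u-q)(T-x(u))\le R$ for $u>q$. By \eqref{eq:myerson},
\[
\E Y_1-T(1-q)=\int_0^qx(u)\,du-\int_q^1(T-x(u))\,du.
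\]
Both integrals lie between $0$ and $\int_0^1\min\{T,R/y\}\,dy=\eta T$. This proves the first claim.

Next, $\E P_1=x(1)-\E Y_1$. By \eqref{eq:myerson}, the other agents pay between $0$ and $T-x(1)$ in total, in expectation. Since $T-x(1)\le4R\le4\eta T$, the expected revenue is within $4\eta T$ of $T-\E Y_1$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:varlb}}
\begin{proof}
Let $z=\sqrt{k/(32R)}$. The assumptions give $z\le1/4$ and $\eta\le z/20$. Take $j$ from Lemma~\ref{lem:tv}. We can couple the top runs under $\Pr_0$ and $\Pr_{j,z}$ so that their transcripts agree on an event $G$ of probability at least $1/2$.

Let $Z$ and $Z'$ be the two revenues, or the two utilities of agent~1. By Lemma~\ref{lem:mean}, $|\E Z-\E Z'|\ge zT-10\eta T\ge zT/2$. On $G$ we have $Z=Z'$, so
\[
\frac{zT}{2\sqrt2}\le\big\|(\E Z-\E Z')\mathbf 1_G\big\|\le\|Z-\E Z\|+\|Z'-\E Z'\|.
\]
One of the two variances is therefore at least $z^2T^2/32=kT^2/(1024R)$.
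\end{proof}

\subsection*{Proof of Proposition~\ref{prop:easy}}
\begin{proof}
Let $z=8\eta\le1/4$, and let $Z=Y_1/T$ in the top run. Bounded prices give $0\le Z\le1$. Since $k\ge3$, the value of $q$ is $\frac12$, $\frac12+z$ and $\frac12$ under $\Pr_0$, $\Pr_{2,z}$ and $\Pr_{2,-z}$, respectively. By Lemma~\ref{lem:mean},
\[
2\E_0Z-\E_{2,z}Z-\E_{2,-z}Z\ge z-4\eta=4\eta.
\]
Let $\Lambda_\pm$ be the likelihood ratio of the transcript under $\Pr_{2,\pm z}$ with respect to $\Pr_0$. Each observation of agent~2 multiplies one of these ratios by $1+2z$ and the other by $1-2z$. So $\Lambda_+\Lambda_-=(1-4z^2)^{D_2}$, and
\[
\Lambda_++\Lambda_-\ge2(1-4z^2)^{D_2/2}\ge2(1-4z^2)^{D_2}\ge2-8z^2D_2.
\]
Consequently,
\[
4\eta\le\E_0\big[Z\,(2-\Lambda_+-\Lambda_-)\big]\le8z^2\,\E_0D_2=512\,\eta^2\,\E_0D_2.
\]
The regret on the stated instance is at least $\frac12\E_0D_2\ge1/(256\eta)$, as claimed.
\end{proof}

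\end{document}
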